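\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Emb}{\operatorname{Emb}}
\newcommand{\wri}{\operatorname{wr}}
\newcommand{\Sq}{\operatorname{Sq}}
\begin{document}

\title[Regular isotopy classes of knotted surfaces]{Regular isotopy classes of knotted surfaces and higher-dimensional knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K45; 57R40; 57R42; 57R45}
\keywords{regular isotopy, knotted surface, Roseman move, cross-cap, sphere eversion}

\begin{abstract}
An isotopy in Euclidean space is regular if no singularities of its projection to a hyperplane are born or cancelled. We classify knotted surfaces in $\R^4$ up to regular isotopy. Two isotopic connected surfaces whose projections have the same positive number of branch points are always regularly isotopic, and the same holds for $n$-manifolds in $\R^{2n}$. Without branch points, each framed isotopy class of a connected surface consists of exactly two regular isotopy classes. This is the case $n=2$ of a classification for all closed $n$-manifolds in $\R^{n+2}$ with immersed projection, whose case $n=1$ is Trace's theorem. As an application, for oriented manifolds the knot type, the writhe and the regular homotopy class of the projection determine the regular isotopy class exactly when $n\neq2,6$.
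\end{abstract}
\maketitle

\section{Introduction}

The starting point of this work is a paper of A.~Juh\'asz \cite{J1}. He proved that two maps of a closed connected surface to $\R^3$, each with the same positive number of cross-caps and no other singularities, can be joined through such maps. He deduced a classification of the immersions into $\R^4$ that project to maps of this kind, and in \cite{J2} he extended the first result to maps $M^n\to\R^{2n-1}$ with $n>3$. We consider the corresponding problem for \emph{embeddings}. In the language of knot theory it asks when two diagrams of a knotted surface are related by Roseman moves \cite{Ros} that neither create nor cancel branch points.

For classical knots the answer is a theorem of Trace \cite{Tr}: two diagrams of a knot are related by the second and third Reidemeister moves if and only if they have the same writhe and the same rotation number. For surfaces, Carter and Saito \cite{CS} showed how to cancel branch points. Satoh \cite{Sa} then found branch-free diagrams of a torus that cannot be connected without creating branch points, and Oshiro and Tanaka \cite{OT} gave another proof using racks. Takase and Tanaka \cite{TT} constructed such a pair of diagrams for every $2$-knot, and showed that no eversion of $S^2$ lifts to an isotopy in $\R^4$. These results are obstructions. As far as we know, no complete set of invariants was known, even for the unknotted sphere.

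We prove that one branch point removes all obstructions: two diagrams of the same knotted surface with equal, positive numbers of branch points can always be connected. In the branch-free case there are exactly two invariants, the framed knot type and a rotation number modulo $2$. In particular the two diagrams of Takase and Tanaka represent all branch-free diagrams of a $2$-knot. The first statement holds for $n$-manifolds in $\R^{2n}$ for every $n\ge2$. The second is part of an extension of Trace's theorem to all closed $n$-manifolds in $\R^{n+2}$, orientable or not.

In the last section we compare a regular isotopy class with the regular homotopy class of its projection, as Juh\'asz did for immersions. For oriented manifolds the projection detects the rotation number in all dimensions except $2$ and $6$. We also find that no eversion of $S^6$ lifts to an isotopy in $\R^8$.

Our tool is an $h$-principle which is due in essence to Gromov \cite[2.4.5]{Gr} and to Rourke and Sanderson \cite{RS1,RS3}. We prove the precise form that we need. The classification results in \cite[Section 4]{RS3} assume that the projection has codimension at least two, and in codimension one they hold up to concordance. In that codimension the $h$-principle leaves a degree, which depends on the choice of an isotopy and hence on the fundamental group of a space of knots. The main point of this paper is that this dependence can be determined exactly, for every knot, without knowing the group (Lemmas \ref{lem:parity} and \ref{lem:loop}).

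We take the knot type as given, as Trace's theorem does. For a non-orientable manifold with immersed projection we take the framed knot type as given; we do not decide which framings of such a knot are isotopic.

\section{The main results}

Throughout, $M$ is a closed smooth $n$-manifold with components $M_1,\dots,M_m$, and $q>n\ge1$. Each orientable component is given an orientation. Let $e$ be the last basis vector of $\R^{q+1}$, and let $\pi\colon\R^{q+1}\to\R^q$ be the projection along $e$. The projections of embeddings $F,G\colon M\to\R^{q+1}$ are written $f=\pi\circ F$ and $g=\pi\circ G$. We put $I=[0,1]$.

\begin{defn}
Let $\Emb_\pi(M,\R^{q+1})$ be the space of embeddings $F$ such that every germ of $f$ is stable, with the $C^\infty$ topology. A path in this space is a \emph{regular isotopy}. We write $F\sim_\pi G$ if there is such a path from $F$ to $G$.
\end{defn}

If $q=2n-1$, the singular stable germs are the cross-caps \cite{Wh}, so the condition says that $f$ is locally generic in the sense of \cite{J1}. The number of cross-caps on each component is constant during a regular isotopy. Our first theorem is the converse.

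\begin{thm}\label{thm:A}
Let $n\ge2$ and $F,G\in\Emb_\pi(M,\R^{2n})$. Suppose that on each component of $M$ the maps $f$ and $g$ have the same positive number of cross-caps. Then $F\sim_\pi G$ if and only if $F$ and $G$ are isotopic. Moreover, every isotopy from $F$ to $G$ is homotopic, with fixed ends, to a regular isotopy.
\end{thm}

For any $q$, the embeddings with immersed projection form a union of path components of $\Emb_\pi(M,\R^{q+1})$. We study them for $q=n+1$.

\begin{defn}
A map $v\colon M\to\R^{q+1}\setminus0$ is an \emph{admissible field} for an embedding $F$ if it is nowhere tangent to $F$, or if $q=2n-1$ and its normal component is transverse to the zero section of the normal bundle. A \emph{framed isotopy} from $F$ to $G$ is an isotopy $F_t$ from $F$ to $G$, together with a smooth family of admissible fields $v_t$ for $F_t$ such that $v_0=v_1=e$.
\end{defn}

For immersed projections in codimension one, this is an isotopy carrying the blackboard framing of $F$ to that of $G$. A regular isotopy between such embeddings is framed by $v_t=e$.

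Suppose that $q=n+1$, that $M$ is oriented, and that $v$ is nowhere tangent to $F$. Define $\wri(F,v)\in H^1(M;\Z)$ by assigning to a loop $c$ in $M_i$ the linking number of $F(M_i)$ with the push-off of $F(c)$ along $v$. If $f$ is an immersion, the \emph{writhe} of $F$ is $\wri(F)=\wri(F,e)$. For $n=1$ this records the usual writhe of each component. For $n=2$ it is dual, up to sign, to the class of the lower decker curves; compare \cite{Sa}.

\begin{prop}\label{prop:writhe}
Let $M$ be oriented. Two embeddings $F,G\colon M\to\R^{n+2}$ with immersed projections are framed isotopic if and only if they are isotopic and $\wri(F)=\wri(G)$.
\end{prop}

\begin{proof}
The normal bundle of $G$ is a trivial complex line bundle. Hence $[M,S^1]=H^1(M;\Z)$ acts freely and transitively on the homotopy classes of nowhere tangent fields. With the appropriate sign convention, multiplication by $u\colon M\to S^1$ adds $[u]$ to $\wri(G,v)$. So these classes are distinguished by $\wri(G,\cdot)$. Carrying $e$ along an isotopy from $F$ to $G$ gives a field $v$ with $\wri(G,v)=\wri(F)$, and the claim follows.
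\end{proof}

For $q=n+1$, a framed isotopy defines maps
\[
v/|v|\colon(M_i\times I,\,M_i\times\partial I)\longrightarrow(S^{n+1},e).
\]
Let $\delta_i$ be the degree of this map. It is an integer if $M_i$ is orientable, and an integer modulo $2$ otherwise. Put
\[
R_i=\begin{cases}\Z&\text{if $n$ is odd and $M_i$ is orientable,}\\ \Z_2&\text{otherwise,}\end{cases}
\qquad R=R_1\oplus\dots\oplus R_m .
\]

\begin{thm}\label{thm:B}
Let $M$ be any closed $n$-manifold, and let $F,G\colon M\to\R^{n+2}$ be framed isotopic embeddings with immersed projections.
\begin{enumerate}
\item The image $\rho(F,G)\in R$ of $(\delta_1,\dots,\delta_m)$ does not depend on the framed isotopy.
\item $F\sim_\pi G$ if and only if $\rho(F,G)=0$.
\item For fixed $F$, the map $G\mapsto\rho(F,G)$ is a bijection from the set of regular isotopy classes in the framed isotopy class of $F$ onto $R$.
\end{enumerate}
For $n=2$ the same statements hold for locally generic projections, if we put $R_i=0$ for each component that contains a cross-cap.
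\end{thm}

On an orientable component, $\rho$ can be computed without finding an isotopy. For odd $n$ it is, up to sign, half the difference of the degrees of the Gauss maps of $f$ and $g$; see \eqref{eq:gauss}. Thus the case $n=1$ is Trace's theorem. For even $n$ it is given in terms of Seifert hypersurfaces by Proposition \ref{prop:seifert}.

Here are some consequences. An oriented $n$-manifold in $\R^{n+2}$ has trivial normal bundle, and any normal field can be made vertical by an isotopy (\cite{RS1}, or Lemma \ref{lem:criterion}). So every writhe occurs in every isotopy class, and we obtain the following.

\begin{cor}
Let $M$ be connected and oriented, and fix an isotopy class of embeddings $M\to\R^{n+2}$. The regular isotopy classes with immersed projection that it contains are in bijection with $H^1(M;\Z)\times\Z$ if $n$ is odd, and with $H^1(M;\Z)\times\Z_2$ if $n$ is even.
\end{cor}

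Now let $n=2$, where cross-caps are also called branch points. A generic isotopy decomposes into the seven Roseman moves \cite{Ros}. Two of these, called $B1$ and $B2$ in \cite{TT}, change the number of branch points by two. The other five are regular isotopies. Since $\Emb_\pi$ is open, a regular isotopy can be made generic while staying regular. Two parametrized lifts of one diagram are joined by linear interpolation of their heights. Hence regular isotopy is the relation generated by these five moves and by isotopies of $\R^3$.

\begin{cor}
\begin{enumerate}
\item Let two diagrams of the same connected knotted surface have $b$ and $b'$ branch points, not both zero. The least number of moves $B1$, $B2$ in a sequence of Roseman moves between them is $|b-b'|/2$. If $b=b'=0$, it is $0$ or $2$.
\item The branch-free diagrams of any oriented $2$-knot form exactly two classes under the branch-free Roseman moves.
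\end{enumerate}
\end{cor}

Indeed, a pair of branch points can be created anywhere by one move, so (1) follows from Theorem \ref{thm:A}. In (2) the parametrization plays no role, because the group of orientation-preserving diffeomorphisms of $S^2$ is connected.

\section{Proof of the main results}

We begin with the $h$-principle. Let $\mathcal F$ be the space of smooth triples $(F,V,\gamma)$ of the following kind. First, $F\colon M\to\R^{q+1}$ is an embedding. Second, $V$ is a vector field on $\R^{q+1}$ without zeros on $F(M)$, such that $F$ followed by a local projection along the orbits of $V$ has only stable germs. Third, $\gamma\colon M\times I\to S^q$ is a homotopy from the direction of $V\circ F$ to the constant map $e$.

\begin{thm}\label{thm:h}
The inclusion $\Emb_\pi(M,\R^{q+1})\to\mathcal F$, $F\mapsto(F,e,e)$, is a weak homotopy equivalence.
\end{thm}

This is a parametrized form of the compression and $C^0$-singularity theorems of \cite{RS1,RS3}. Our proof combines corrugations in the style of Thurston (see \cite{Le}) with the idea from \cite{RS1} of straightening an upward vector field by its flow.

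\begin{lem}\label{lem:corr}
Let $P$ be a disc, let $Z\to P$ be a smooth bundle whose fibres are closed manifolds of dimension less than $q$, and let $F\colon Z\to\R^{q+1}$ be a smooth map that embeds each fibre. Let $v_t\colon Z\to S^q$ be a smooth homotopy, stationary outside a compact set $K$ lying over the interior of $P$. Suppose that $v_0$ is not tangent to the embedded fibres at any point of $K$. Then, after a reparametrization of $t$, there is a smooth family of ambient isotopies $\Phi_{p,t}$ of $\R^{q+1}$, trivial for $p\in\partial P$, such that
\[
(d\Phi_{p,t})_{F(z)}\,v_0(z)=v_t(z)\qquad\text{for all $z$ over $p$.}
\]
\end{lem}

\begin{proof}
Differentials and tangent spaces of $Z$ are taken along the fibres. Fix a compact neighbourhood $L$ of $K$, lying over the interior of $P$, on which $v_0$ is not tangent.

Let $v$ be any unit field that is not tangent on $L$. We claim that there is a fibrewise isotopy of $F$, supported in $L$, during which $v$ does not become tangent on $L$, and after which $v$ makes an angle of at least $45^\circ$ with the tangent spaces on $K$. Put
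\[
\alpha=\langle dF,v\rangle,\qquad Q=|dF-\alpha v|^2 .
\]
The quadratic form $Q$ is positive definite exactly where $v$ is not tangent, and the angle condition is $\alpha^2\le Q$. By a partition of unity, write $\alpha=\sum_{j=1}^r a_j\,d\varphi_j$ on $K$, where $a_j$ has compact support in a coordinate ball $U_j\subset L$ and $\varphi_j$ is a function on $U_j$. Let $C=4r$.

We modify $F$ once for each $j$. Let $F'$ be the current map, with forms $\alpha'$ and $Q'$. The fibres have codimension at least two, so on the ball $U_j$ there is a unit field $\nu$ orthogonal to $v$ and to the image of $dF'$. For $s\in I$ and large $\lambda_j$, put
\[
F'_s=F'+\frac{s\,a_j}{\lambda_j}\Bigl(\tfrac12\sin(2\lambda_j\varphi_j)\,v+C\sin(\lambda_j\varphi_j)\,\nu\Bigr).
\]
Choose a complement to the tangent bundle of $F'$ that contains $v$ and $\nu$ over the support of $a_j$. Then $F'_s$ is a section of the corresponding tubular neighbourhood, so it embeds each fibre. Its forms are
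\begin{align*}
\alpha'_s&=\alpha'+s\,a_j\cos(2\lambda_j\varphi_j)\,d\varphi_j+O(1/\lambda_j),\\
Q'_s&=Q'+s^2C^2a_j^2\cos^2(\lambda_j\varphi_j)\,d\varphi_j^2+O(1/\lambda_j).
\end{align*}
In particular $Q'_s$ stays positive definite on $L$. Choose $\lambda_1,\dots,\lambda_r$ successively. Up to arbitrarily small errors, the final forms on $K$ are
\[
\alpha_*=\sum_j2a_j\cos^2(\lambda_j\varphi_j)\,d\varphi_j,\qquad
Q_*=Q+C^2\sum_ja_j^2\cos^2(\lambda_j\varphi_j)\,d\varphi_j^2 .
\]
Each term of $\alpha_*$ has absolute value at most $(2/C)\sqrt{Q_*}$, so $|\alpha_*|\le\frac12\sqrt{Q_*}$. Since $Q_*$ dominates the fixed positive definite form $Q$, small errors do not destroy the required inequality. This proves the claim.

Divide $I$ into intervals on which $v_t$ turns by less than $45^\circ$. On each interval, first apply the claim with the field fixed, and then advance the field with the embedding fixed. After reparametrizing, we have a fibrewise isotopy $F_t$ such that $v_t$ is not tangent to $F_t$ on $L$, and both are stationary outside $L$.

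We now look for compactly supported vector fields $X_{p,t}$ on $\R^{q+1}$ that satisfy
\[
X_{p,t}=\partial_tF_t(z),\qquad DX_{p,t}\bigl(v_t(z)\bigr)=\partial_tv_t(z)
\]
at each point $F_t(z)$. Local solutions exist near points with $z\in L$, because $v_t$ is not tangent there. Near the other points, zero is a solution. The local solutions agree along the image, so patching them by a partition of unity preserves both equations. We may take $X_{p,t}=0$ for $p\in\partial P$. The flow of $X_{p,t}$ is the required $\Phi_{p,t}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:h}]
Consider a family $(F_p,V_p,\gamma_p)$, parametrized by a disc $P$, that lies in $\Emb_\pi$ over $\partial P$. Stability is an open condition, so we may assume that the family is smooth. We deform it into $\Emb_\pi$, keeping it fixed over $\partial P$.

The local projections of $F_p$ along $V_p$ have corank at most one. Let $Z_0=M\times P$, and let $Z_{j+1}\subset Z_j$ be the set where $V_p$ is tangent to the image of the fibre of $Z_j$. These are the Thom--Boardman loci $\Sigma^{1,\dots,1}$. Stable germs are transverse to the Boardman strata \cite{Bo}, so each $Z_j$ is a compact submanifold that submerses to $P$, and hence is a bundle over $P$. For large $j$ it is empty. The sets $Z_j$ do not change when $F_p$ and $V_p$ are moved together by a diffeomorphism of $\R^{q+1}$.

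Let $O\subset M\times P$ be the open set of points $z$ for which the path $\gamma(z,\cdot)$ lies in the open hemisphere centred at $e$. It contains $M\times\partial P$. By descending induction on $j$ we arrange that $Z_j\subset O$. Suppose that $Z_{j+1}\subset O$. Choose $\beta\colon Z_j\to I$, equal to $1$ on $Z_j\setminus O$, whose support $K$ misses $Z_{j+1}$ and $M\times\partial P$. Apply Lemma \ref{lem:corr} to $Z_j$ and $v_t(z)=\gamma(z,t\beta(z))$, and move $(F_p,V_p)$ by $\Phi_{p,t}$. For $z\in Z_j$, replace $\gamma(z,\cdot)$ at each time by the part of it that the field has not yet traversed. The homotopy extension property extends this deformation of $\gamma$ over $M\times P$, with the required endpoints and without change over $\partial P$. At the end, the path at $z\in Z_j$ is either constant or a part of a path that already lay in the hemisphere. This completes the induction.

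Now $O=M\times P$, so $V_p$ has positive last coordinate near $F_p(M)$. By a linear homotopy away from $F_p(M)$, followed by a rescaling, we make its last coordinate equal to $1$ everywhere, with $V_p=e$ outside a compact set. For $(y,h)\in\R^q\times\R$, consider the orbit of $(1-t)e+tV_p$ that coincides with $\{y\}\times\R$ far below. Let $\Psi_{p,t}(y,h)$ be its point at height $h$. Then $\Psi_{p,t}$ is a height-preserving isotopy, trivial over $\partial P$, and $\Psi_{p,1}$ carries $e$ to $V_p$. Move $(F_p,V_p)$ by $\Psi_{p,t}^{-1}$. The field keeps pointing upwards and ends as $e$. Since the hemisphere is convex, $\gamma$ can be carried along and finally made constant.
\end{proof}

We use the theorem through the next lemma.

\begin{lem}\label{lem:criterion}
\begin{enumerate}
\item Let $(F_t,v_t)$ be a framed isotopy. If $v\colon M\times I\to\R^{q+1}\setminus0$ is null-homotopic relative to $M\times\partial I$, then $F_t$ is homotopic with fixed ends to a regular isotopy. For $q=n+1$ the hypothesis means that all $\delta_i$ vanish.
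\item Let $v$ be nowhere tangent to an embedding $F$, and let $\gamma$ be a homotopy in $\R^{q+1}\setminus0$ from $v$ to $e$. Then there is a path $(F_t,v_t)$ of embeddings with nowhere tangent fields, from $(F,v)$ to some $(G,e)$, such that $v_t$ is homotopic to $\gamma$ with fixed ends.
\end{enumerate}
\end{lem}

\begin{proof}
We first check that any extension $V$ of an admissible field has stable local projections. Where $V$ is not tangent, these are immersions. At a tangency we have $q=2n-1$. Choose coordinates in which $V=e$ and
\[
F(y,z)=\bigl(y,\psi(y,z),h(y,z)\bigr)\in\R^{n-1}\times\R^n\times\R,\qquad \partial_zh\ne0 .
\]
The class of $V$ in the normal bundle is $-\partial_z\psi/\partial_zh$. So admissibility says that $\partial_z\psi$ has a nondegenerate zero, which is Whitney's criterion for a cross-cap \cite{Wh}.

In (1), extensions of the $v_t$ and the null-homotopy define a path in $\mathcal F$ with ends in $\Emb_\pi$. Theorem \ref{thm:h} deforms it into $\Emb_\pi$. The last assertion of (1) is Hopf's degree theorem. In (2), the data define a point of $\mathcal F$, and Theorem \ref{thm:h} joins it to $\Emb_\pi$. The tangency set stays empty along the path, because $Z_1$ is a bundle over it. The third entries of the triples give the homotopy between $v_t$ and $\gamma$.
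\end{proof}

In the next lemma we remove an obstruction by dragging a singular point around a loop. This idea is Juh\'asz's \cite{J1,J2}.

\begin{lem}\label{lem:sections}
Let $M$ be connected, let $n\ge2$, and let $N$ be a vector bundle of rank $n$ over $M$ such that $TM\oplus N$ is oriented. Suppose that two sections $s,s'$ of $N$ are transverse to zero and have the same number $k>0$ of zeros. Then they are joined by a path of sections transverse to zero.
\end{lem}

\begin{proof}
The zeros have signs, whose sum is the Euler number of $N$. So there is a sign-preserving bijection between the two zero sets. Push $s$ forward by an isotopy of $M$ that realizes this bijection, covered by bundle maps. Since $GL_n^+(\R)$ is connected, we can then make the derivatives of $s$ and $s'$ agree at the zeros. A local linear interpolation makes $s=s'$ on small discs $D_1,\dots,D_k$ around the zeros. We shrink these discs when necessary. Let $M^\circ$ be the complement of their interiors.

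It suffices to deform $s$ so that $s$ and $s'$ become homotopic on $M^\circ$, relative to the boundary, through nowhere zero sections. The first obstruction is a class
\[
o(s,s')\in H^{n-1}(M^\circ,\partial M^\circ;\widetilde\Z)\cong H_1(M^\circ;\Z),
\]
where $\widetilde\Z$ is the common orientation system of $N$ and $M$. It is represented by the zero curve of a generic homotopy through arbitrary sections that is stationary on the discs.

Drag one zero of $s$ around a loop $c$ that avoids the other zeros, and normalize as above. This gives a path of transverse sections from $s$ to a section $s''$ that equals $s$ on the discs. The zero curves in $M\times I$ of any two generic homotopies from $s$ to $s''$ are homologous. Hence the image of $o(s,s'')$ in $H_1(M;\Z)$ is $\pm[c]$. By additivity we can make the image of $o(s,s')$ in $H_1(M;\Z)$ vanish.

If $n=2$, the class $o(s,s')$ is now a combination of the circles $\partial D_j$. Rotate $s$ through a full turn over $D_j$, damping the rotation to zero in a collar. This is a path of transverse sections that changes the obstruction by $\pm[\partial D_j]$. So we reach $o(s,s')=0$. Since $\pi_2(S^1)=0$, there is no further obstruction.

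If $n\ge3$, then $H_1(M^\circ;\Z)=H_1(M;\Z)$, so already $o(s,s')=0$. As $M^\circ$ is connected, $s'$ differs from $s$ up to homotopy by an element of $\pi_n(S^{n-1})$, inserted in an $n$-cell of our choice. Near the first zero take coordinates with $s(x)=x$ for $|x|\le3$ and $D_1\subset\{|x|<1\}$. Let $A\colon I\to SO(n-1)\subset SO(n)$ be a smooth loop at the identity. Let $\beta\colon\R\to I$ equal $0$ below $1$ and $1$ above $2$. The sections
\[
x\longmapsto A\bigl(1-t+t\beta(|x|)\bigr)\,x,\qquad t\in I,
\]
are transverse to zero and start at $s$. The last one agrees with $s$ outside the shell $1<|x|<2$ and along the axis fixed by $SO(n-1)$. It differs from $s$ by $\pm J[A]$, where $J\colon\pi_1(SO(n-1))\to\pi_n(S^{n-1})$ is the $J$-homomorphism. This homomorphism is onto, since it takes a generator to the Hopf map or its iterated suspension. So the last obstruction can also be removed.
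\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $F_t$ be an isotopy from $F$ to $G$. Identify its normal bundles with a fixed bundle $N$. An admissible field for $F_t$ is a nowhere zero section $(\tau_t,s_t)$ of $TM\oplus N$ with $s_t$ transverse to zero. For $t=0,1$ it is prescribed by $e$. Lemma \ref{lem:sections}, applied to each component, provides $s_t$. Its zeros form arcs in $M\times I$. Since $\R^n\setminus0$ is connected, we can extend $\tau$ without zeros along these arcs, and then arbitrarily over $M\times I$. This makes $F_t$ a framed isotopy.

If $n\ge3$, then $\dim(M\times I)=n+1<2n-1$, and Lemma \ref{lem:criterion}(1) applies at once.

For $n=2$ we show that $\delta_i$ can be changed arbitrarily on a component with a cross-cap. Choose a small cylinder $D^2\times[t_0,t_1]$ around a piece of a zero arc. Choose its coordinates, and identifications of $TM$ and $N$ with $\C$ over it, so that $s=z$ and $\tau=1$. Let $\ell\colon[t_0,t_1]\to S^1$ be a loop at $1$ of degree $l$, and let $\beta$ be a bump function on $D^2$ equal to $1$ near $0$. Replace $\tau$ by $1-\beta(z)+\beta(z)\ell(t)$. The field is still admissible. In the cylinder, the old field never had the direction $(-1,0)$. The new field has it exactly where $z=0$ and $\ell(t)=-1$. So $\delta_i$ changes by $\pm l$. We make all $\delta_i$ zero and apply Lemma \ref{lem:criterion}(1).
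\end{proof}

From now on $q=n+1$. For even $n$, the next two lemmas determine which degrees are realized by loops of embeddings.

\begin{lem}\label{lem:parity}
Let $n$ be even and $M$ connected. Let $(F_t,v_t)$, $t\in S^1$, be a loop of embeddings $M\to\R^{n+2}$ with nowhere tangent fields. Then $v/|v|\colon M\times S^1\to S^{n+1}$ has degree zero modulo $2$.
\end{lem}

\begin{proof}
We express the degree as a characteristic number of a closed manifold, and then show that this number vanishes. All coefficients are in $\Z_2$.

We may assume that $v_t$ is a unit normal field. Its orthogonal complement in the normal bundle is identified with $\det TM$ by the orientation of $\R^{n+2}$. So the unit normal bundles of all the $F_t$ are identified with one circle bundle $p\colon\Sigma\to M$, and $v_t$ corresponds to a fixed section $\sigma$. Let $\Gamma\colon\Sigma\times S^1\to S^{n+1}$ send a unit normal vector to itself, viewed in $\R^{n+2}$.

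Write $S^{n+2}=\R^{n+2}\cup\infty$, and let $Y\subset S^{n+2}\times S^1$ be the complement of a thin open tube around the trace of the loop. It fibres over $S^1$, the fibre is the exterior $X$ of $F_0(M)$, and $\partial Y=\Sigma\times S^1$. The constant loop at $(F_0,v_0)$ similarly gives $Y'=X\times S^1$. Let
\[
T=Y\cup_{\Sigma\times S^1}Y' .
\]
This is a closed $(n+3)$-manifold that fibres over $S^1$.

By Alexander duality $H^1(X)=\Z_2$, and the generator is nonzero on a meridian. It pulls back to $Y'$. Being invariant under the monodromy, it also extends to $Y$. On $\Sigma\times S^1$ these two classes differ by a class pulled back from $S^1$, which we subtract from the class on $Y$. We obtain $a\in H^1(T)$ whose restriction to $\Sigma\times S^1$ is pulled back from $\Sigma$ and is nonzero on the fibres of $p$. Hence, for some $b\in H^1(M)$,
\begin{equation}\label{eq:a}
a|_{\Sigma\times S^1}=PD[\sigma(M)\times S^1]+p^*b .
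\end{equation}

Choose a generic map $\xi\colon Y\setminus(\infty\times S^1)\to\R^{n+2}$ that equals $\Gamma$ on $\partial Y$ and equals $e$ near $\infty\times S^1$. Let $C$ be its zero curve. For a generic unit vector $c\neq e$, the set $\xi^{-1}([0,\infty)c)$ is a compact surface with boundary $C\cup\Gamma^{-1}(c)$. By \eqref{eq:a},
\[
\langle a,C\rangle=\langle a,\Gamma^{-1}(c)\rangle=\deg v+\langle p^*b,\Gamma^{-1}(c)\rangle .
\]
The curve $\Gamma^{-1}(c)$ projects bijectively to the zero set in $M\times S^1$ of the tangential component of $c$. This zero set is dual to $w_n(TM)$. So the last term equals $\langle b\,w_n(TM),[M\times S^1]\rangle$. It vanishes, because the class is pulled back from $H^{n+1}(M)=0$. Thus $\langle a,C\rangle=\deg v$. For the constant loop, the same construction gives $\xi'$ and $C'$ with $\langle a,C'\rangle=0$.

Regard $\xi$ and $-\xi'$ as vector fields along the fibres of $T\to S^1$. They fit together along $\Sigma\times S^1$. In each fibre they have zeros of index $2$ at the two points $\infty$, and these contribute nothing modulo $2$. So $C\cup C'$ is dual to the top Stiefel--Whitney class of the vertical tangent bundle, which is $w_{n+2}(T)$. We conclude that
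\[
\deg v=\langle a\,w_{n+2}(T),[T]\rangle .
\]

Write $n+2=2k$, and let $u_j$ be the Wu classes of $T$. Since $\dim T=2k+1$, we have $u_j=0$ for $j>k$. Wu's formula therefore gives
\[
w_{2k}(T)=\sum_j\Sq^{2k-j}u_j=u_k^2 .
\]
Both $Y$ and $Y'$ are codimension zero submanifolds of $S^{n+2}\times S^1$, so they are stably parallelizable. The class $u_k$ is a polynomial in Stiefel--Whitney classes, so it restricts to zero on both. Hence $u_k^2$ comes from $H^{2k}(T,Y\cup Y')=0$.
\end{proof}

The following loop is a version of Gramain's rotation of a long knot about its axis \cite{Gra}.

\begin{lem}\label{lem:loop}
Let $n$ be even, let $e$ be admissible for $F\colon M\to\R^{n+2}$, and let $M_i$ be orientable. Then there is a framed isotopy from $F$ to itself with $\delta_i=2$ and $\delta_j=0$ for $j\ne i$.
\end{lem}

\begin{proof}
Fix a linear reflection $r$. For $a\notin F(M)$ put $\iota_a(y)=r(y-a)/|y-a|^2$. This is an orientation-preserving embedding of $\R^{n+2}\setminus\{a\}$, so $d\iota_a(e)$ is admissible for $\iota_a\circ F$. The complement of $F(M)$ is connected, so $a$ can be moved outside a ball containing $F(M)$. On that ball $\iota_a$ is then isotopic to the inclusion. Hence each pair $(\iota_a\circ F,d\iota_a(e))$ is joined to $(F,e)$ through embeddings with admissible fields.

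Let $a_t$, $t\in S^1$, run around a small meridian of $F(M_i)$. The direction of $d\iota_{a_t}(e)$ at $F(x)$ is $r\mu(u(x,t))$, where
\[
u(x,t)=\frac{F(x)-a_t}{|F(x)-a_t|},\qquad \mu(u)=e-2\langle e,u\rangle u .
\]
The degree of $u$ on $M_j\times S^1$ is a linking number. It is $\pm1$ for $j=i$ and $0$ otherwise. The map $\mu\colon S^{n+1}\to S^{n+1}$ has the regular value $-e$, with preimages $\pm e$. It is invariant under the antipodal map, which preserves orientation because $n$ is even. So $\deg\mu=\pm2$. Conjugate this loop by a path to $(F,e)$, and reverse it if necessary.
\end{proof}

We need one more piece of notation. Let $(F_t,v_t)$ be a path of immersions $M\to\R^{n+2}$ with nowhere tangent fields, such that $v_0=e$. Define $B_t(x)\in GL^+_{n+2}(\R)$ by
\begin{equation}\label{eq:B}
B_t\circ dF_0=dF_t,\qquad B_te=v_t,
\end{equation}
and by requiring that it map the line orthogonal to $dF_0(T_xM)$ and $e$ isometrically to the line orthogonal to $dF_t(T_xM)$ and $v_t(x)$. Then $B_0$ is the identity. If the path is closed, so is $B_1$. In that case $B$ is a map from the suspension $S^1\wedge M_+$ to $GL^+_{n+2}(\R)\simeq SO(n+2)$.

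\begin{proof}[Proof of Theorem \ref{thm:B}]
(1) Degrees add under concatenation. So we must show that $\delta_i$ vanishes in $R_i$ for a framed isotopy from $F$ to itself. For even $n$ this is Lemma \ref{lem:parity}, applied to $M_i$.

Let $n$ be odd and $M_i$ orientable, and consider any framed isotopy from $F$ to $G$. The positive unit vector orthogonal to $v_t$ and to the tangent space of $F_t$ is a nowhere zero section of $(v/|v|)^*TS^{n+1}$ over $M_i\times I$. At the two ends this bundle is $M_i\times\R^{n+1}$, and the section is given by the Gauss maps $\nu_f,\nu_g\colon M_i\to S^n$. Relative to a constant section at the ends, the bundle has Euler number $\chi(S^{n+1})\,\delta_i=2\delta_i$. Therefore
\begin{equation}\label{eq:gauss}
\deg\nu_g-\deg\nu_f=\pm2\delta_i .
\end{equation}
In particular $\delta_i=0$ if $F=G$.

Let $n$ be odd and $M_i$ non-orientable. The ring $H^*(SO(n+2);\Z_2)$ has generators $x_1,\dots,x_{n+1}$ with $x_j^2=x_{2j}$ for $2j\le n+1$, and $x_{n+1}$ is the pull-back of the generator of $H^{n+1}(S^{n+1};\Z_2)$ \cite[Section 3.D]{Ha}. Since $n+1$ is even, $x_{n+1}$ is a square. For a closed framed isotopy, $\delta_i$ is the value of $B^*x_{n+1}$ on $S^1\wedge(M_i)_+$. It is zero, because cup products vanish in a suspension.

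(2) A regular isotopy is framed by $v_t=e$, so it has $\rho=0$. Conversely, suppose that $\rho(F,G)=0$ and take any framed isotopy. Then $\delta_i=0$ unless $n$ is even and $M_i$ is orientable, in which case $\delta_i$ is even. Composing with the loops of Lemma \ref{lem:loop} and their inverses makes all $\delta_i$ zero. Lemma \ref{lem:criterion}(1) gives $F\sim_\pi G$.

(3) We have $\rho(F,G')=\rho(F,G)+\rho(G,G')$, so the map is well defined and injective by (2). For surjectivity, apply Lemma \ref{lem:criterion}(2) to $v=e$ and a homotopy $\gamma$ with prescribed degrees.

Finally, let $n=2$ and suppose that some components contain cross-caps. On those components there is nothing to prove in (1). In (2) their degrees can be made zero as in the proof of Theorem \ref{thm:A}. For (3), the proof of Lemma \ref{lem:criterion}(2) applies equally to admissible fields, since by Whitney's criterion admissibility is equivalent to stability of the local projections.
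\end{proof}

We now give the promised formula for $\rho$, which is modelled on Kervaire's formula for the curvatura integra \cite{Ke}. Let $n$ be even, and let $M$ be connected and oriented. For a nowhere tangent field $v$, define an orientation-preserving trivialization $A_{F,v}\colon TM\oplus\C\to\R^{n+2}$. It equals $dF$ on $TM$, sends $1$ to $v$, and sends $i$ to a unit vector orthogonal to $v$ and to $dF(TM)$.

For a class $\omega\in H^1(M;\Z)$, fix a map $u\colon M\to S^1\subset\C$ representing $-\omega$. Fix also a homotopy $h$ from $u$ to $1$ through nowhere zero sections of $TM\oplus\C$. It exists because this bundle has rank $n+2$. For $\omega=0$ take $u=1$ and $h$ constant.

Let $F$ have immersed projection and writhe $\omega$, and write $A=A_{F,e}$. The field $A(iu)$ has writhe zero. So $F(M)$ bounds a compact cooriented hypersurface $S_F$ that leaves $F(M)$ in the direction $A(iu)$ and is cooriented there by $A(u)$. Extend $A(u)$ to a positively transverse field $\eta$ on $S_F$. Together with $A\circ h$, it defines a map
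\[
\bigl(S_F\cup(M\times I),\,M\times1\bigr)\longrightarrow(\R^{n+2}\setminus0,\,e).
\]
Let $d(S_F)$ be its degree. For a closed $(n+1)$-manifold $Q$, let $\kappa(Q)=\sum_{j\le n/2}\dim H_j(Q;\Z_2)$ be the semicharacteristic.

\begin{prop}\label{prop:seifert}
If $F$ and $G$ are isotopic and both have writhe $\omega$, then
\[
\rho(F,G)\equiv d(S_F)+d(S_G)+\kappa(S_F\cup_MS_G)+\tfrac12\chi(M)\pmod2 .
\]
\end{prop}

\begin{proof}
Take a framed isotopy that is stationary near its ends, and put $A_t=A_{F_t,v_t}$. Let $D$ be a large ball, and let $X$ be the exterior of $F(M)$ in $D$. The exterior of the trace in $D\times I$ is diffeomorphic to $X\times I$. The hypersurfaces $S_F$ and $S_G$, and the push-off of the trace along $A_t(iu)$, define a Pontryagin--Thom map $\partial(X\times I)\to S^1$. The obstruction to extending it lies in $H^1(X,\partial X;\Z)\cong\Z$. This group is generated by the class dual to a sphere parallel to $\partial D$. Adding such a sphere to $S_G$, with either coorientation, changes both $d(S_G)$ and $\kappa$ by one modulo $2$. So we may assume that the obstruction vanishes.

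We obtain a compact cooriented hypersurface $W\subset\R^{n+2}\times I$ bounded by $S_F$, $S_G$ and the trace. Extend $\eta$ over the trace by $A_t(u)$. The homotopy $A_t\circ h$ shows that
\[
\deg(\eta|_{\partial W})\equiv d(S_F)+d(S_G)+\rho(F,G)\pmod 2 .
\]
On $\partial W$, the $\R^{n+2}$-component of the positive normal of $W$ has positive inner product with $\eta$. The zeros of this component are the critical points of $t|_W$, which we may take to be nondegenerate. Since $t$ is a submersion on the trace, Morse theory gives
\[
\deg(\eta|_{\partial W})\equiv\chi(W)-\chi(S_F)=\chi(W)-\tfrac12\chi(M)\pmod 2 .
\]
By \cite[Lemma 5.9]{KM}, $\chi(W)+\kappa(\partial W)$ has the parity of the rank of the mod $2$ intersection form of $W$. As $W$ is stably parallelizable, this form is alternating, so its rank is even. The formula follows.
\end{proof}

For $M=S^n$ the right-hand side is a sum of one term for $F$ and one for $G$. The two regular isotopy classes of an even-dimensional knot are thus distinguished by the parity of $d(S_F)+\kappa(S_F\cup D^{n+1})$.

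\section{Lifts of regular homotopies}

Juh\'asz \cite[Section 4]{J1} showed that an immersion of a surface into $\R^4$ with locally generic projection is determined, up to deformation through such immersions, by its own regular homotopy class and that of its projection. For embeddings with singular projection, Theorem \ref{thm:A} gives the analogous statement. For immersed projections the answer depends on the dimension.

\begin{thm}\label{thm:C}
Let $M$ be oriented, and let $F,G\colon M\to\R^{n+2}$ be embeddings with immersed projections.
\begin{enumerate}
\item If $n\neq2,6$, then $F\sim_\pi G$ if and only if $F$ and $G$ are isotopic, $\wri(F)=\wri(G)$, and $f$ and $g$ are regularly homotopic.
\item If $n=2$ or $6$, then all $2^m$ regular isotopy classes with a given isotopy class and a given writhe have regularly homotopic projections.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The conditions are clearly necessary. If they hold, Proposition \ref{prop:writhe} gives a framed isotopy from $F$ to $G$, with degrees $\delta_i$. Lift a regular homotopy from $g$ to $f$ by interpolating the heights. This is a path of immersions from $G$ to $F$ to which $e$ is nowhere tangent. The two paths form a loop, so \eqref{eq:B} defines a map $S^1\wedge(M_i)_+\to GL^+_{n+2}(\R)$. Use it as the clutching function of a bundle of rank $n+2$ over $S^2\wedge(M_i)_+$. The Euler class of this bundle is $\pm\delta_i$ times the top generator.

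The normal bundle of $F(M_i)$ is trivial, so there is a collapse map $S^{n+2}\to S^2\wedge(M_i)_+$ of degree one. Pulling back, we obtain a bundle of rank $n+2$ over $S^{n+2}$ with Euler number $\pm\delta_i$. If $n$ is odd, this number is zero. If $n$ is even and $n\neq2,6$, it is even, because $w_k$ vanishes for every vector bundle over $S^k$ unless $k=1,2,4,8$ \cite{Mi}. In both cases $\rho(F,G)=0$, and Theorem \ref{thm:B} applies.

(2) Take a framed isotopy from $F$ to $G$. The map $B_1$ takes values in the stabilizer of $e$, which is homotopy equivalent to $SO(n+1)$. It is null-homotopic in $GL^+_{n+2}(\R)\simeq SO(n+2)$. Since $S^3$ and $S^7$ are parallelizable, $SO(n+1)$ is a retract of $SO(n+2)$. So $B_1$ is null-homotopic in the stabilizer. The induced automorphisms of $\R^{n+2}/\R e$ carry $df$ to $dg$. Hence $df$ and $dg$ are homotopic through monomorphisms, and $f$ and $g$ are regularly homotopic by Hirsch's theorem \cite{Hi}.
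\end{proof}

The exceptional dimensions $2$ and $6$ are those in which the sphere can be turned inside out. The case $n=2$ of the following statement was proved by Takase and Tanaka \cite{TT} by counting quadruple points.

\begin{cor}
For $n=2$ and $n=6$, no eversion of $S^n$ in $\R^{n+1}$ is the projection of an isotopy in $\R^{n+2}$. Every unknotted embedding $S^n\to\R^{n+2}$ with immersed projection is regularly isotopic to exactly one of the round sphere and its reflection.
\end{cor}

\begin{proof}
Let $j\colon S^n\to\R^{n+1}\times0$ be the standard embedding, and let $r$ be the reflection in the first coordinate. Rotation through $180^\circ$ in the plane of the first and last coordinates carries $(j,e)$ to $(r\circ j,-e)$. During the rotation the field is independent of $x\in S^n$, so this part contributes no degree. Now turn $-e$ into $e$ through the unit normal $r(j(x))$. This covers $S^{n+1}$ once. Hence $\rho(j,r\circ j)=1$, and Theorem \ref{thm:B} gives the second assertion. A lift of an eversion, preceded and followed by a linear change of heights, would be a regular isotopy from $j$ to $r\circ j$. So no such lift exists.
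\end{proof}

\end{document}
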